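\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\phi=\varphi
\let\sm=\smallsetminus
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{A bandwidth theorem for randomly augmented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the bandwidth theorem of B\"ottcher, Schacht, and Taraz, minimum degree
$(1-\frac1q+\eps)n$ forces every $n$-vertex graph $H$ with bounded maximum degree,
sublinear bandwidth, and chromatic number at most $q$. We prove that after the addition
of $O(n)$ random edges the chromatic number may be replaced by the vertex arboricity.
More generally, if the edges inside the classes of a $q$-partition of $H$ form a graph with
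$1$-density at most $\lambda$ and blocks of bounded size, then edge probability
$O(n^{-1/\lambda})$ suffices. Moreover, for every $H$ of bounded degree and sublinear
bandwidth, no host with this minimum degree needs more random edges than the Tur\'an graph,
up to a factor $O(\log n)$. The results answer a question of Krivelevich, Kwan, and Sudakov
and extend several theorems on powers of Hamiltonian cycles to general spanning subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and an $n$-vertex graph has vertex set $[n]$. We say that the
labelling of a graph $H$ has \emph{width} $w\ge1$ if $|u-v|\le w$ for all edges $uv$. The
\emph{bandwidth} of $H$ is the least width that can be achieved by relabelling. The
\emph{vertex arboricity} of $H$ is the least number of classes in a partition of $V(H)$ into
sets that induce forests. It lies between $\chi(H)/2$ and $\chi(H)$.

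Given $n$-vertex graphs $G$ and $H$, where $G$ has linear minimum degree, we ask for which $p$
the augmented graph $G\cup G(n,p)$ a.a.s.\ contains a copy of $H$.\footnote{We write
\emph{a.a.s.} for ``with probability $1-o(1)$ as $n\to\infty$''. The error term is always uniform
in $G$ and $H$. Edge probabilities exceeding $1$ are read as $1$.}
For $p=0$ there is a general answer. The bandwidth theorem of B\"ottcher, Schacht, and
Taraz~\cite{BST} states that $\delta(G)\ge(1-\frac1q+\eps)n$ suffices whenever $H$ is
$q$-colourable and has bounded maximum degree and sublinear bandwidth.

The case $p>0$ was first studied by Bohman, Frieze, and Martin~\cite{BFM}, who proved that
$\delta(G)\ge\eps n$ and $p\ge C/n$ yield a Hamiltonian cycle. Krivelevich, Kwan, and
Sudakov~\cite{KKS} obtained bounded degree spanning trees under the same assumptions, and they
asked whether the bandwidth theorem can be adapted to this model. For $\delta(G)\ge\eps n$ there
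are further general results in~\cite{BTW,BMPP}. For larger minimum degrees the results we are
aware of concern special families, mainly clique factors~\cite{HMT,AKRT} and powers of cycles.
Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS} showed that $\delta(G)\ge(1-\frac1q+\eps)n$ and
$p\ge C/n$ give the $q$-th power of a Hamiltonian cycle. Nenadov and Truji\'c~\cite{NT} and,
independently, Antoniuk et al.~\cite{ADRRS} raised the power to $2q-1$. Higher powers, which
need larger $p$, are treated in~\cite{ADRRS,ADR1,ADR2}, and further ranges of the minimum degree
in~\cite{BPSS,NP}.

Our first result is the bandwidth theorem for linearly many random edges.

\begin{thm}\label{thm:arb}
For all $q,\Delta\in\mathbb N$ and $\eps>0$ there are $\beta>0$ and $C$ such that the following
holds for $p\ge C/n$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-\frac1q+\eps)n$, and let
$H$ be an $n$-vertex graph with maximum degree at most $\Delta$, bandwidth at most $\beta n$, and
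vertex arboricity at most $q$. Then a.a.s.\ $G\cup G(n,p)$ contains a copy of $H$.
\end{thm}

The case $q=1$ is the theorem on trees from~\cite{KKS}. Planar graphs have vertex arboricity at
most three~\cite{CKW}, and those of bounded degree have sublinear bandwidth~\cite{BPTW}. Hence
$\delta(G)\ge(\frac23+\eps)n$ and $O(n)$ random edges give any prescribed spanning planar graph
of bounded degree. Without random edges the constant is $\frac34$. For $d$-degenerate graphs of
bounded degree and sublinear bandwidth one can take $q=\lceil(d+1)/2\rceil$ instead of $q=d+1$.

Theorem~\ref{thm:arb} is a special case of a result for other edge probabilities and other
minimum degrees. The \emph{$1$-density} $m_1(F)$ of a graph $F$ is the maximum of
$e(F')/(v(F')-1)$ over all subgraphs $F'$ with at least two vertices. For a partition
$\mathcal U=(U_0,\dots,U_q)$ of $V(H)$ we put
\[
 F_{\mathcal U}=H[U_0]\cup\dots\cup H[U_q]\,.
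\]
This is the graph that will come from $G(n,p)$. The class $U_0$ plays the r\^ole of the rare
extra colour in~\cite{BST}. A vertex is \emph{free} if neither it nor any of its neighbours belongs
to $U_0$. We call $\mathcal U$ \emph{$(\sigma,\eps,\xi)$-thin} if, for a labelling of $H$ of
some width $w$, every interval $J\subseteq[n]$ with $|J|\ge\xi n$ contains
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} at most $\sigma|J|$ vertices of $U_0$,
\item\label{T2} at least $\eps|J|$ free vertices, and
\item\label{T3} $(q+1)^2w$ consecutive vertices outside $U_0$.
\end{enumerate}
If $U_0=\varnothing$, this only asks for bandwidth at most $\xi n/(q+1)^2$.

\begin{thm}\label{thm:main}
For all $q,\Delta\in\mathbb N$ and $\eps\in(0,1)$ there is $\xi>0$ such that for all
$k\in\mathbb N$ and $\lambda\ge1$ there is $C$ with the following property. Let $\sigma\in[0,1)$
and let $G$ be an $n$-vertex graph with
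\[
 \delta(G)\ge\Bigl(1-\frac{1-\sigma}q+\eps\Bigr)n\,.
\]
Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$ that has a
$(\sigma,\eps,\xi)$-thin partition $\mathcal U=(U_0,\dots,U_q)$ with
$m_1(F_{\mathcal U})\le\lambda$. Then a.a.s.\ $G\cup G(n,p)$ contains a copy of $H$, provided that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{main1} $p\ge Cn^{-1/\lambda}$ and no $2$-connected subgraph of $F_{\mathcal U}$ has
more than $k$ vertices, or
\item\label{main2} $p\ge Cn^{-1/\lambda}\log n$.
\end{enumerate}
\end{thm}

The dependence on $\sigma$ is the one in Koml\'os's tiling theorem~\cite{Kom}. Taking
$U_0=\varnothing$, $\sigma=0$, $\lambda=1$, and $k=2$ in~\ref{main1} gives Theorem~\ref{thm:arb}.

To see how powers of cycles fit in, consider the $h$-th power of $C_n$, where $h=(q-1)\ell+r$ with
$\ell\ge2$ and $1\le r\le\ell$. Colour runs of $\ell$ consecutive vertices with
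$1,\dots,q,1,\dots,q,\dots$, and after every $L$ periods insert a run of $r$ vertices of colour
$0$. Divisibility is corrected by lengthening one segment and inserting a few more vertices of
colour $0$, far apart from each other. The power of the cycle has bandwidth at most $2h$, so for
large $L$ the partition is thin with $\sigma$ as small as we like. No monochromatic edge jumps over
an inserted run. Thus the components of $F_{\mathcal U}$ have bounded size, and they are subgraphs
of the braid graphs of~\cite{ADRRS}. For $\ell=2$ and $r=1$ they are paths, and we recover the
theorems of~\cite{DRRS,NT}. In general we obtain the upper bounds given by braids
in~\cite{ADRRS,ADR1,ADR2}.

The last result involves no density parameter. It compares an arbitrary host with the
best $q$-colourable one, separately for each $H$.

\begin{thm}\label{thm:turan}
For all $q,\Delta\in\mathbb N$ and $\eps>0$ there are $\beta>0$ and $C$ with the following
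property. Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at
most $\beta n$. Suppose that, for some $q$-colourable $n$-vertex graph $G_0$, the graph
$G_0\cup G(n,p_0)$ contains a copy of $H$ with probability at least $1/2$. Then for every
$n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1q+\eps)n$ and every $p\ge Cp_0\log n$, a.a.s.\
$G\cup G(n,p)$ contains a copy of~$H$.
\end{thm}

The $q$-partite Tur\'an graph has minimum degree at least $(1-\frac1q)n-1$. So, up to the term
$\eps n$ and the factor $C\log n$, it is a worst possible host for every such $H$.

Two constructions show that these bounds cannot be improved in general. First, let $H$ be a
$K_{2q}$-factor, which has vertex arboricity $q$. Let $G$ consist of an independent set of size
$(\frac1q+\eps)n$ and all remaining edges. A copy of $H$ then needs $\Omega(n)$ disjoint triangles
from $G(n,p)$, and these a.a.s.\ do not exist for $p=o(n^{-2/3})$. Hence the constant $1-\frac1q$ in
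Theorem~\ref{thm:arb} is optimal.

Second, let $H$ be any graph that contains $\gamma n$ disjoint copies of a fixed graph $K$ with
$\chi(K)>q$. Let $\lambda$ be the least $1$-density of the union of the induced subgraphs
in a partition of $V(K)$ into $q$ classes. Let $G$ be complete $(q+1)$-partite, with one class of
size $\gamma n/2$ and $q$ classes of equal size. Then
$\delta(G)\ge(1-\frac1q+\frac\gamma{2q})n-1$. In any embedding of $H$ at least $\gamma n/2$ copies of
$K$ avoid the small class, and each of them contains a subgraph $K'\subseteq G(n,p)$ with
$e(K')\ge\lambda(v(K')-1)>0$. For $p=o(n^{-1/\lambda})$ the expected number of such subgraphs is
$o(n)$. Therefore the order of $p$ in Theorem~\ref{thm:main}\ref{main1} is optimal. Moreover,
$\lambda>1$ if $K$ has vertex arboricity larger than $q$, and then $O(n)$ random edges do not suffice.

We do not know whether the logarithm in Theorem~\ref{thm:main}\ref{main2} can be removed for all
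$H$. Nor do we determine the threshold of an individual $H$ at every minimum degree.

\section{Outline of the method}\label{sec:outline}

We distribute the vertices of $H$ among the clusters of a regular partition of $G$. Then we embed
almost all of them by a random greedy algorithm, and we finish with a matching. This frame
is that of the algorithmic blow-up lemma~\cite{KSS}. For the two results with a logarithm it
is enough to know that the embedding is spread, an approach we take from~\cite{PSSS,KMP,NP}.

The main difficulty lies in Theorem~\ref{thm:main}\ref{main1}. For $p=C/n$ a typical vertex has
boundedly many random neighbours. With positive probability none of them is compatible with the
edges that have to come from $G$. So a greedy algorithm gets stuck linearly often, while
$F_{\mathcal U}$ may contain huge trees. We let the algorithm backtrack and show that it loses only
a small linear amount of work. The argument is split into five propositions.

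An \emph{ordered $r$-clique} is an $r$-tuple of mutually adjacent vertices. The first proposition
prepares $G$ and is proved in Section~\ref{sec:partition}. It has no exceptional class.

\begin{prop}[Partition Lemma]\label{prop:G}
For all $q\in\mathbb N$ and $\eps\in(0,1)$ there are $c,d\in(0,1)$ such that for every $\delta>0$
there is $T$ with the following property. If $\alpha\ge1-\frac1q$, $n$ is large, and $G$ is an
$n$-vertex graph with $\delta(G)\ge(\alpha+\eps)n$, then there are a graph $R$ on $[t]$ with
$t\le T$, a partition $V(G)=W_1\cup\dots\cup W_t$, and sets $V_i\subseteq W_i$ of a common size $m$
such that
\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} $\delta(R)\ge(\alpha+\eps/2)t$;
\item\label{G2} $|W_i\sm V_i|\le\delta m$ for all $i$;
\item\label{G3} if $ij\in E(R)$ and $X\subseteq V_j$ with $|X|\ge\delta m$, then all but at most
$\delta m$ vertices of $V_i$ have at least $d|X|$ neighbours in $X$;
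\item\label{G4} for all $i$ and $x\in W_i$ there are at least $ct^q$ ordered $q$-cliques $Q$ in
$N_R(i)$ such that $|N_G(x)\cap V_j|\ge dm$ for all $j\in Q$.
\end{enumerate}
\end{prop}

The second proposition, proved in Section~\ref{sec:assign}, maps $H$ to $R$. It also sets aside
a set $I$ of vertices that will be embedded last and without random edges.

\begin{prop}[Assignment Lemma]\label{prop:H}
For all $q,\Delta\in\mathbb N$ and $\eps\in(0,1)$ there is $\eta\in(0,1)$ such that for every $T$
there is $\xi>0$ for which the following holds when $n$ is large. Let $\sigma\in[0,1)$ and
$\alpha=1-\frac{1-\sigma}q$. Let $R$ be a graph on $[t]$ with $t\le T$ that satisfies~\ref{G1}, and let
$n_1+\dots+n_t=n$ with $|n_i-n/t|\le\eta n/t$. Let $H$ be an $n$-vertex graph with maximum degree at
most $\Delta$ and a $(\sigma,\eps,\xi)$-thin partition $\mathcal U$, and put $F=F_{\mathcal U}$.

Then there are a map $\phi\colon V(H)\to[t]$ and disjoint sets $I(Q,i)\subseteq V(H)$ of size
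$s=\lfloor\eta^2n/t^{q+1}\rfloor$, one for each ordered $(q+1)$-clique $(Q,i)$ of $R$, such that
\begin{enumerate}[label=\upshape(H\arabic*)]
\item\label{H1} $|\phi^{-1}(i)|=n_i$ for all $i$;
\item\label{H2} $\phi$ maps every edge in $E(H)\sm E(F)$ to an edge of $R$;
\item\label{H3} every $u\in I(Q,i)$ satisfies $\phi(u)=i$ and $\phi(N_H(u))\subseteq Q$, and any two
vertices of $I=\bigcup I(Q,i)$ have distance at least three in $H$.
\end{enumerate}
\end{prop}

The third proposition is our only way of accessing $G(n,p)$ in the proof of
Theorem~\ref{thm:main}\ref{main1}. It says that we may choose the position of a small graph
according to any sufficiently flat distribution, and the required random edges are then likely
to be present. A \emph{$(k,\lambda,\kappa)$-request} consists of a graph $K$ on $\{0,1,\dots,r\}$ with
$1\le r<k$ and $m_1(K)\le\lambda$, a vertex $x\in[n]$, and a probability distribution $\nu$ on the
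$r$-tuples of distinct vertices of $[n]\sm\{x\}$ with $\nu(y)\le(\kappa n)^{-r}$ for all $y$. An
\emph{answer} consists of a tuple $y$ and a verdict, success or failure. The proof is given in
Section~\ref{sec:sample}.

\begin{prop}[Sampling Lemma]\label{prop:sample}
For all $k,\Delta\in\mathbb N$, $\lambda\ge1$, and $\kappa,\theta\in(0,1)$ there is $C$ such that for
$p\ge Cn^{-1/\lambda}$ and large $n$ one can couple $G(n,p)$ with a randomised procedure as follows.
The procedure answers adaptively chosen $(k,\lambda,\kappa)$-requests, as long as no vertex $x$ occurs
in more than $2\Delta$ of them. Conditionally on all earlier requests and answers, the tuple $y$ has
distribution $\nu$ and the verdict is failure with probability exactly $\theta$. Moreover, a.a.s.\
for all successful answers the map $0\mapsto x$, $j\mapsto y_j$ embeds $K$ into $G(n,p)$.
\end{prop}

Failures are handled by the following \emph{backtracking procedure} on a rooted forest
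$\mathcal T$. Each root has an infinite sequence of \emph{attempts}. \emph{Below} every attempt of a
node there are a first and a second attempt for each of its children. All attempts fail
independently with probability $\theta$. At any time some nodes have a \emph{current} attempt, and
initially none has.

As long as there is a node without a current attempt, we choose one of minimal depth and make
its next unused attempt. For a non-root this means the next one below the current attempt of its
parent. A successful attempt becomes current. Whenever the second attempt of a non-root fails or is
abandoned, the current attempt of its parent is \emph{abandoned}. An abandoned attempt and all
attempts below it cease to be current. The attempts that are current at the end are \emph{final}.

The procedure is in the spirit of the resampling algorithm of Moser and Tardos~\cite{MT}. We analyse
it in Section~\ref{sec:back}.

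\begin{prop}[Backtracking Lemma]\label{prop:back}
Let $D\in\mathbb N$ and $0<\theta\le1/(32D^3)$. If $\mathcal T$ has at most $n$ nodes, each with at most
$D$ children, then the procedure terminates with probability one, and a.a.s.\ it makes at most
$9D\theta n$ attempts that are not final.
\end{prop}

In Section~\ref{sec:embed} we use the last two propositions to embed $H$.

\begin{prop}[Embedding Lemma]\label{prop:embed}
For all $q,\Delta\in\mathbb N$ and $c,d,\eta\in(0,1)$ there is $\delta\in(0,\eta)$ such that for all
$T,k\in\mathbb N$ and $\lambda\ge1$ there is $C\ge1$ for which the following holds when $n$ is large.
Let $G$, $R$, $W_i$, $V_i$ satisfy~\ref{G2}--\ref{G4} with $t\le T$. Let $H$ be an $n$-vertex graph
with maximum degree at most $\Delta$, let $F\subseteq H$, and let $\phi$ and the sets $I(Q,i)$ of size
$\lfloor\eta^2n/t^{q+1}\rfloor$ satisfy~\ref{H1}--\ref{H3} with $n_i=|W_i|$. Put $F'=F-I$.
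\begin{enumerate}[label=\upshape(\roman*)]
\item\label{emb1} If $m_1(F)\le\lambda$, no $2$-connected subgraph of $F$ has more than $k$ vertices,
and $p\ge Cn^{-1/\lambda}$, then a.a.s.\ $G\cup G(n,p)$ contains a copy of $H$.
\item\label{emb2} For arbitrary $F$ there is a random bijection $\psi\colon V(H)\to V(G)$ that maps all
edges in $E(H)\sm E(F')$ to edges of $G$ and satisfies
\[
 \PP\bigl(\psi(v_1)=y_1,\dots,\psi(v_r)=y_r\bigr)\le(C/n)^r
\]
for all distinct $v_1,\dots,v_r\notin I$ and all $y_1,\dots,y_r\in V(G)$.
\end{enumerate}
\end{prop}

We now derive the theorems. Besides the propositions we use the theorem of Frankston, Kahn,
Narayanan, and Park, which is stated as Theorem~\ref{thm:FKNP} below.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:turan}]
Take $c$ and $d$ from Proposition~\ref{prop:G}, $\eta$ from Proposition~\ref{prop:H}, and $\delta$ from
Proposition~\ref{prop:embed}. Then take $T$, $\xi$, and a constant $C_0$ from the same three
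propositions, in this order. Given $G$ and a thin partition of $H$, we apply
Proposition~\ref{prop:G} and then Proposition~\ref{prop:H} with $n_i=|W_i|$. This is possible
by~\ref{G2}, since $\delta<\eta$. Now Proposition~\ref{prop:embed}\ref{emb1} gives
Theorem~\ref{thm:main}\ref{main1}.

For the other two results let $\psi$ be as in Proposition~\ref{prop:embed}\ref{emb2}. It suffices to show
that $G(n,p)$ a.a.s.\ contains some possible value of the random graph $\psi(F')$. Consider a graph
$S\subseteq K_n$ with $e\ge1$ edges, $v$ vertices, $a$ components, and no isolated vertices. Let
$\operatorname{inj}(S,F)$ be the number of embeddings of $S$ into $F$. Since $v\le2e$,
\begin{equation}\label{eq:spread}
 \PP\bigl(S\subseteq\psi(F')\bigr)\le\operatorname{inj}(S,F)\,C_0^{2e}n^{-v}\,.
\end{equation}
We have $\operatorname{inj}(S,F)\le n^a\Delta^{v-a}$ and $v-a\le e$. If $m_1(F)\le\lambda$, then
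$\operatorname{inj}(S,F)=0$ unless $e\le\lambda(v-a)$. So the right side of~\eqref{eq:spread} is at most
$(C_0^2\Delta n^{-1/\lambda})^e$, and Theorem~\ref{thm:FKNP} yields Theorem~\ref{thm:main}\ref{main2}.

For Theorem~\ref{thm:turan} we may assume $\eps<1$, and we put $\beta=\xi/(q+1)^2$. Condition $G(n,p_0)$ on the event that
$G_0\cup G(n,p_0)$ contains $H$, and select an embedding. Pulling back a $q$-colouring of $G_0$ gives a
random $(0,\eps,\xi)$-thin partition $\mathcal U$ with $U_0=\varnothing$, for which $F=F_{\mathcal U}$ is
embedded in $G(n,p_0)$. The conditioning at most doubles expectations, so
$\EE\operatorname{inj}(S,F)\le2n^vp_0^e$. Choose first $\mathcal U$ and then $\psi$.
By~\eqref{eq:spread} we get $\PP(S\subseteq\psi(F'))\le(2C_0^2p_0)^e$, and Theorem~\ref{thm:FKNP}
applies again.
\end{proof}

\section{Preliminaries}

\subsection{Cliques in graphs of large minimum degree}
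In this subsection $\sigma\in[0,1)$, $\alpha=1-\frac{1-\sigma}q$, and $R$ is a graph on $[t]$ with
$\delta(R)\ge(\alpha+\eps/2)t$.

\begin{lemma}\label{lem:cliques}
Any at most $q$ vertices of $R$ have at least $\eps t/2$ common neighbours. Every set
$A\subseteq[t]$ with $|A|\ge(\alpha+\eps/4)t$ contains at least $(\eps t/4)^q$ ordered $q$-cliques.
Any ordered $q$-clique can be transformed into any other one in at most $\binom{q+1}2$ steps, each of
which changes one entry and results in an ordered $q$-clique.
\end{lemma}

\begin{proof}
Every neighbourhood misses at most $(1-\alpha-\eps/2)t$ vertices, and $q(1-\alpha)\le1$. This gives the
first claim. It also shows that any at most $q-1$ vertices have at least $\eps t/4$ common neighbours
in $A$, which gives the second.

For the third claim we only use that any at most $q$ vertices have a common neighbour, and we argue by
induction on $q$. The case $q=1$ is trivial. Let $z$ be the last entry of the target clique. Replace each
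of the first $q-1$ entries in turn by a common neighbour of $z$ and the other $q-1$ current entries. Then
replace the last entry by $z$. Finally, apply the induction hypothesis to $R[N_R(z)]$.
\end{proof}

The next lemma is a dual form of the existence of a fractional tiling of the kind studied in~\cite{Kom}.

\begin{lemma}\label{lem:greedy}
Let $\mu$ be a probability distribution on $[t]$ with $\mu(N_R(i))\ge\alpha$ for all $i$, and let
$y\colon[t]\to\mathbb R$. Let $f_1\ge\dots\ge f_q\ge0$ and $0\le f_{q+1}\le\sigma$ have sum $1$. Then there
is an ordered clique $(i_1,\dots,i_{q+1})$ with
\[
 \sum_{j=1}^{q+1}f_j\,y(i_j)\le\sum_{i=1}^t\mu(i)\,y(i)\,.
\]
\end{lemma}

\begin{proof}
Let $i_1$ minimise $y$, and let $i_{j+1}$ minimise $y$ among the common neighbours of $i_1,\dots,i_j$.
Then $y(i_1)\le\dots\le y(i_{q+1})$, and for $j\in[q]$ we have
\[
 f_{j+1}+\dots+f_{q+1}\le1-\frac jq(1-f_{q+1})\le1-j(1-\alpha)
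 \le\mu\bigl(\{i\colon y(i)\ge y(i_{j+1})\}\bigr)\,.
\]
Multiply by $y(i_{j+1})-y(i_j)$, sum over $j$, and add $y(i_1)$. The left side becomes
$\sum f_jy(i_j)$, and the right side becomes at most $\sum\mu(i)y(i)$.
\end{proof}

\subsection{Regularity and random graphs}
Recall that a pair $(A,B)$ of disjoint vertex sets is \emph{$\delta_0$-regular} if its density differs by
at most $\delta_0$ from that of $(X,Y)$ whenever $X\subseteq A$, $Y\subseteq B$, $|X|\ge\delta_0|A|$, and
$|Y|\ge\delta_0|B|$. We use the degree form of Szemer\'edi's lemma (see~\cite{KS}).

\begin{thm}\label{thm:reg}
For every $\delta_0>0$ there is $T$ such that for every $d_0\in[0,1]$ every sufficiently large
$n$-vertex graph $G$ has a partition $V_0'\cup\dots\cup V_t'$ with $t\le T$, $|V'_0|\le\delta_0n$, and
$|V'_1|=\dots=|V'_t|$ that has the following property. The graph $R$ on $[t]$ whose edges are the pairs
$ij$ for which $(V'_i,V'_j)$ is $\delta_0$-regular with density at least $d_0$ satisfies
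$\delta(R)\ge(\delta(G)/n-d_0-2\delta_0)t$.
\end{thm}

The following is a standard consequence of Janson's inequality~\cite{JLR}.

\begin{lemma}\label{lem:janson}
Let $K$ be a graph on $\{0,\dots,r\}$ with $m_1(K)\le\lambda$, and let $\gamma>0$. There is $C$ such that for
$p\ge Cn^{-1/\lambda}$ a.a.s.\ the following holds. For all disjoint $A,B\subseteq[n]$ of size at least
$\gamma n$ there is a copy of $K$ in $G(n,p)$ with vertex $0$ in $A$ and all other vertices in $B$.
\end{lemma}

\begin{proof}
For $C\ge1$ every subgraph $K'\subseteq K$ with an edge satisfies $n^{v(K')}p^{e(K')}\ge Cn$. By Janson's
inequality a fixed pair $(A,B)$ therefore fails with probability at most $\exp(-c_{K,\gamma}Cn)$, where
$c_{K,\gamma}>0$. There are at most $3^n$ pairs.
\end{proof}

Finally, we need the main result of~\cite{FKNP} in the following form (see also~\cite{PSSS}).

\begin{thm}\label{thm:FKNP}
There is an absolute constant $C$ with the following property. Let $Z$ be a random set of edges of $K_n$
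such that $\PP(S\subseteq Z)\le\varrho^{|S|}$ for all edge sets $S$. If $p\ge C\varrho\log n$, then a.a.s.\
$G(n,p)$ contains a set that $Z$ equals with positive probability.
\end{thm}

\section{Proof of the Partition Lemma}\label{sec:partition}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Put $c=(\eps/4)^{q+1}/2$ and $d=\eps/32$, and let $\delta_0$ be sufficiently small in terms of $q$, $\eps$,
and $\delta$. Apply Theorem~\ref{thm:reg} with $d_0=4d$, and write $m'=|V_1'|$. The graph $R$
satisfies~\ref{G1}. For $x\in V(G)$ let
\[
 A(x)=\{j\in[t]\colon|N_G(x)\cap V'_j|\ge2dm'\}\,.
\]
Since $|N_G(x)|\le\delta_0n+|A(x)|m'+2dn$, we have $|A(x)|\ge(\alpha+\eps/2)t$.

Call $x\in V_i'$ \emph{typical} if $|N_R(i)\sm A(x)|\le\eps t/4$. By regularity, for each $j\in N_R(i)$ at
most $\delta_0m'$ vertices $x\in V'_i$ have $j\notin A(x)$. Hence at most $4\delta_0m'/\eps$ vertices of
$V_i'$ are not typical. Let $V_i$ consist of $m=\lceil(1-4\delta_0/\eps)m'\rceil$ typical vertices of $V_i'$.
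Then~\ref{G3} follows from regularity, and $|N_G(x)\cap V_j|\ge dm$ for all $j\in A(x)$.

Say that $x$ \emph{fits} $i$ if $N_R(i)\cap A(x)$ contains at least $ct^q$ ordered $q$-cliques. By
Lemma~\ref{lem:cliques} every $x\in V_i$ fits $i$. For an arbitrary $x$, the same lemma gives at least
$2ct^{q+1}$ ordered cliques $(Q,i)$ with $Q\subseteq A(x)$. Each $i$ occurs in at most $t^q$ of them, so $x$
fits at least $ct$ indices.

At most $5\delta_0n/\eps$ vertices lie outside $\bigcup V_i$. We treat them one by one and assign each to an
index that it fits and that has received the fewest vertices so far. Every index receives at most
$1+5\delta_0n/(\eps ct)\le\delta m$ vertices. Adding them to $V_i$ gives sets $W_i$ with~\ref{G2}
and~\ref{G4}.
\end{proof}

\section{Proof of the Assignment Lemma}\label{sec:assign}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Put $\eta=\eps/(16q(\Delta^2+1))$ and choose constants with
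\[
 \eta,\ T^{-1}\gg N^{-1}\gg\xi\,.
\]
Fix a labelling of width $w$ that witnesses thinness. By~\ref{T3} we have $w\le\lceil\xi n\rceil$. Split
$[n]$ into consecutive intervals $J_1,\dots,J_N$ whose sizes differ by at most one. The \emph{head} of an
interval consists of its first $\lceil\xi n\rceil$ vertices.

A \emph{pattern} is a bijection from $\{0,\dots,q\}$ onto a $(q+1)$-clique of $R$. We give each interval
$J_\ell$ a pattern $\chi_\ell$ and send $U_j\cap J_\ell$ to $\chi_\ell(j)$. The resulting map is then
corrected in a few places.

\smallskip\noindent\textbf{Reserved intervals.}
For every ordered $(q+1)$-clique $(Q,i)$ we reserve $\lfloor\eta N/t^{q+1}\rfloor$ intervals of its own.
By~\ref{T2}, each of them contains at least $\eps n/(2N)$ free vertices that are not among its first
$2\lceil\xi n\rceil$ vertices. Among these we find greedily at least $\eps n/(2q(\Delta^2+1)N)$ vertices of
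a single class $U_j$ that have mutual distance at least three. We call them \emph{movable}. The interval
receives a pattern that sends $0$ to $i$, the set $[q]$ onto $Q$, and this $j$ to the first entry of $Q$.

Movable vertices in different intervals have distance at least three as well, because their labels differ
by more than $2w$. By the choice of $\eta$, the intervals reserved for $(Q,i)$ contain at least $2s$ movable
vertices. We let $s$ of them form $I(Q,i)$ and send these to $i$ instead. The others are kept for the last
step.

\smallskip\noindent\textbf{Balancing.}
The reserved intervals contain at most $2\eta n$ vertices. If $a_i$ of these have been sent to $i$, then
$a_i\le(q+1)t^q\cdot2\eta n/t^{q+1}<n_i$. Let $n'=n-\sum a_i$ and $\mu(i)=(n_i-a_i)/n'$. Then
$\mu(i)\le(1+4\eta)/t$, and~\ref{G1} gives $\mu(N_R(i))\ge\alpha$ for all $i$.

We treat the remaining intervals one after another, using Blackwell's approachability
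argument~\cite{Bla}. For such an interval $J$ and a pattern, let $x_J(i)$ be the number of vertices of $J$
sent to $i$, minus $|J|\mu(i)$. Let $y\in\mathbb R^t$ be the sum of these vectors over the intervals treated
before $J$. We apply Lemma~\ref{lem:greedy} with the proportions of $U_1,\dots,U_q$ in $J$ in decreasing
order as $f_1,\dots,f_q$, and with the proportion of $U_0$ as $f_{q+1}$. This is allowed by~\ref{T1}. We
obtain a pattern with $\langle y,x_J\rangle\le0$, and therefore
\[
 \|y+x_J\|_2^2\le\|y\|_2^2+2|J|^2\,.
\]
At the end $\|y\|_2^2\le8n^2/N$. So the vector of the numbers of vertices sent to $1,\dots,t$ differs from
$(n_1,\dots,n_t)$ by at most $3n\sqrt{t/N}$ in the $\ell_1$-norm.

\smallskip\noindent\textbf{Transitions.}
For each $\ell\ge2$ we change the map on the head of $J_\ell$. Put $g=\binom{q+1}2$. By
Lemma~\ref{lem:cliques} there are ordered $q$-cliques $Q^0,\dots,Q^g$ such that
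$Q^0=(\chi_{\ell-1}(j))_{j\in[q]}$, $Q^g=(\chi_\ell(j))_{j\in[q]}$, and consecutive ones differ in at most one
entry. By~\ref{T3} the head contains $g+1$ consecutive runs $P_0,\dots,P_g$ of $w$ vertices each that avoid
$U_0$. We send $U_j\cap P_h$ to the $j$-th entry of $Q^h$. In front of $P_0$ we use $\chi_{\ell-1}$, and
behind $P_g$ we keep $\chi_\ell$.

Consider an edge of $H$ between different classes $U_j$ and $U_{j'}$. Its length is at most $w$. So either
both ends are treated by the same pattern or clique, or they lie in consecutive runs. In the latter case one
of the entries $j$, $j'$ is the same in both cliques. In either case the edge is mapped to an edge of $R$.
Furthermore, all neighbours of a movable vertex in an interval reserved for $(Q,i)$ are mapped into $Q$
according to the pattern of that interval. Thus~\ref{H2} and~\ref{H3} hold.

\smallskip\noindent\textbf{Exact sizes.}
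The $\ell_1$-error is now at most $3n\sqrt{t/N}+2N\lceil\xi n\rceil\le s$. Suppose that $i$ has more than
$n_i$ preimages and $i'$ has fewer than $n_{i'}$. By Lemma~\ref{lem:cliques} there is an ordered
$(q+1)$-clique $(i,i_2,\dots,i_{q+1})$ such that $i_2,\dots,i_q$ are adjacent to $i'$. Take an unused movable
vertex $u\notin I$ from its intervals. It is mapped to $i$, and its neighbours outside its own class are
mapped to $i_2,\dots,i_q$. So we may send $u$ to $i'$ without violating~\ref{H2} or~\ref{H3}. This reduces
the error by two. After at most $s/2$ such steps~\ref{H1} holds.
\end{proof}

\section{Proof of the Sampling Lemma}\label{sec:sample}

The point of the proof is that, by symmetry, a family of disjoint copies of $K$ in a random graph may be
taken to be uniformly distributed. Several such families then allow rejection sampling.

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
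Choose $\gamma>0$ with $2k^2\gamma\kappa^{-k}\le\theta/2$ and $M\in\mathbb N$ with
$(1-\kappa^k/4)^M\le\theta/2$. Split $[n]$ into boundedly many sets $A$ with $\gamma n\le|A|\le2\gamma n$.

\smallskip\noindent\textbf{Layers.}
Let $K$ be a graph on $\{0,\dots,r\}$ that may occur in a request. A \emph{$(K,A)$-layer} is the following
random object. Each $x\in A$ is \emph{active} with probability $1/2$, independently of the others. The active
vertices receive mutually disjoint $r$-tuples of distinct vertices from $[n]\sm A$, chosen uniformly at
random.

Let $p'\ge C'n^{-1/\lambda}$ for a large constant $C'$. We claim that a layer can be coupled with $G(n,p')$
such that a.a.s.\ every active vertex spans a copy of $K$ with its tuple. Repeated use of
Lemma~\ref{lem:janson} shows that $G(n,p')$ a.a.s.\ contains $\lceil3|A|/4\rceil$ disjoint labelled copies of
$K$, each with vertex $0$ in $A$ and its other vertices outside $A$. Select such a family. Apply to both the
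graph and the family a uniformly random permutation of $[n]$ that preserves $A$. The distribution of the
graph does not change, and the family becomes uniformly distributed. Now retain a uniformly random subfamily
whose size is an independent $\operatorname{Bin}(|A|,1/2)$ variable. This is a.a.s.\ possible. In the
exceptional cases, whose probability is $o(1)$, we take a family that is sampled independently of the graph.
The claim follows.

We take $2\Delta M$ independent layers for every pair $(K,A)$. Their total number $L$ is bounded, and
$G(n,p)$ contains the union of $L$ independent copies of $G(n,p/L)$. So for large $C$ we may assume that
a.a.s.\ all copies in all layers lie in $G(n,p)$.

\smallskip\noindent\textbf{Answering a request.}
Let $(K,x,\nu)$ be a request with $x\in A$. We use $M$ of the $(K,A)$-layers in which $x$ has not yet been
inspected. In each of them we look whether $x$ is active and, if so, at its tuple $y$. We \emph{accept} $y$
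with probability $\nu(y)(\kappa n)^r$. The \emph{output} is the first accepted tuple, if there is one.

Condition on everything seen before this request, and consider one of the $M$ layers. Let $Z$ be the union
of $A$ and the tuples of this layer seen earlier, so that $|Z|\le2k\gamma n$. The vertex $x$ is active with
probability $1/2$, and then its tuple is uniform among those that avoid $Z$. Hence each $y$ that avoids $Z$
is seen and accepted with probability $c_Z\nu(y)$, where $c_Z\ge\kappa^k/2$ does not depend on $y$. Moreover,
\[
 \nu(\{y\colon y\text{ meets }Z\})\le r|Z|n^{r-1}(\kappa n)^{-r}\le\theta/2\,.
\]
So the layer accepts with probability at least $\kappa^k/4$, and an accepted tuple has total variation
distance at most $\theta/2$ from $\nu$. The layers are independent, so there is no output with probability
at most $\theta/2$.

Using additional randomness, we can therefore generate a tuple with distribution $\nu$ that equals the
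output with probability at least $1-\theta$. This tuple is our answer. The verdict is failure if it is not
the output. Otherwise we declare failure with the probability that is needed to bring the total to $\theta$.
\end{proof}

\section{Proof of the Backtracking Lemma}\label{sec:back}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
We decide for all attempts in advance whether they fail. An attempt $a$ is \emph{$0$-dead} if it fails. It is
\emph{$(h+1)$-dead} if it fails or if, for some child of its node, both attempts below $a$ are $h$-dead. It is
\emph{dead} if it is $h$-dead for some $h$, and then $h(a)$ denotes the least such $h$.

As $\theta+D(2\theta)^2\le2\theta$, induction on $h$ shows that every attempt is dead with probability at most
$2\theta$. If $h(a)=h+1$, then for some child one of the two attempts below $a$ has value $h$ and the other one
is dead. Hence induction also gives
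\begin{equation}\label{eq:tail}
 \PP\bigl(h(a)=h\bigr)\le\theta(4D\theta)^h\,.
\end{equation}

\smallskip\noindent\textbf{The attempts that are made.}
By induction on time, only dead attempts are abandoned. With probability one every root has an attempt that
is not dead. So only finitely many attempts are made, and the procedure terminates. At the end all nodes have
successful current attempts, so none of these is dead. Consequently, the final attempt of a node $v$ is its
first attempt that is not dead, where for a non-root we only consider the two attempts below the final attempt
of its parent. Let $\mathcal D_v$ be the set of dead attempts that precede it in this list. Every attempt that
is made and not final belongs to some $\mathcal D_v$ or lies one or more levels below a member of some
$\mathcal D_v$.

Suppose that an attempt is made $j\ge1$ levels below a dead attempt $a$. We always choose a node of minimal
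depth. So at this moment the node of $a$ and all its descendants on the next $j-1$ levels have successful
current attempts. Going upwards through these levels, we see that $a$ is not $(j-1)$-dead. Thus $j\le h(a)$.
The number of attempts made at or below $a$ is therefore at most $(2D)^{h(a)+1}$, and the number of non-final
attempts is at most $\sum_vY_v$, where
\[
 Y_v=\sum_{a\in\mathcal D_v}(2D)^{h(a)+1}\,.
\]

\smallskip\noindent\textbf{Concentration.}
The variables $Y_v$ are independent. To see this, expose the final attempts and the variables $Y_v$ from the
roots downwards. Once an attempt $a$ is known to be final, the only information about $a$ and the attempts
below it is that $a$ is not dead. This means that $a$ succeeds and that for each child the two attempts below
$a$ are not both dead. For different children these events depend on disjoint sets of attempts. So the
conditional distribution of each $Y_v$ does not depend on what has been exposed earlier.

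For an attempt $a$ of $v$ put $Z=(2D)^{h(a)+1}$ if $a$ is dead, and $Z=0$ otherwise. By~\eqref{eq:tail} and
$16D^3\theta\le1/2$ we have $\EE Z\le4D\theta$ and $\EE Z^2\le8D^2\theta\le1$. If $v$ is not a root, then $Y_v$
is distributed like $Z$ for the first attempt, conditioned on the two attempts not both being dead. This event
has probability at least $1/2$. If $v$ is a root, then $Y_v$ is distributed like $Z+\mathbf 1_{\{Z>0\}}Y'$ with
an independent copy $Y'$ of $Y_v$. In both cases $\EE Y_v\le8D\theta$ and $\EE Y_v^2\le4$. By Chebyshev's
inequality, a.a.s.\ $\sum_vY_v\le9D\theta n$.
\end{proof}

\section{Proof of the Embedding Lemma}\label{sec:embed}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
We may assume $k\ge2$. Put $\rho=c\eta^2/6$ and $\kappa=d^{\Delta+1}\rho/8$, and choose constants with
\[
 q^{-1},\ \Delta^{-1},\ \kappa\gg\omega\gg\tau\gg\delta
 \qquad\text{and}\qquad
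 \delta,\ T^{-1},\ k^{-1},\ \lambda^{-1}\gg\theta\gg C^{-1}\,.
\]
By~\ref{G2} we have $n/(2T)\le m\le n/t$. Let $\Gamma=H-E(F')$. The edges of $\Gamma$ are the ones that will
come from $G$. By~\ref{H2} and~\ref{H3} the map $\phi$ is a homomorphism from $\Gamma$ to $R$. For a set
$Y\subseteq V(G)$ we write $N(Y)$ for its common neighbourhood in $G$, with $N(\varnothing)=V(G)$. We
prove~\ref{emb1} first.

\smallskip\noindent\textbf{Preparation.}
Let $I_i=\bigcup_QI(Q,i)$. By~\ref{G4},
\begin{equation}\label{eq:room}
 |I_i|\ge ct^q\lfloor\eta^2n/t^{q+1}\rfloor\ge3\rho m\,.
\end{equation}
Choose subsets $I^*(Q,i)\subseteq I(Q,i)$ of size $\lfloor\omega m/t^q\rfloor$, and call the $H$-neighbours of
their vertices \emph{special}. An index $j$ belongs to $Q$ for at most $qt^q$ cliques $(Q,i)$, so at most
$q\Delta\omega m$ special vertices are mapped to $j$.

Choose \emph{buffers} $B_j\subseteq V_j$ of size $\lceil\rho m\rceil$ such that
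\begin{equation}\label{eq:buffer}
 |N_G(x)\cap B_j|\ge d\rho m/2\qquad\text{whenever}\qquad|N_G(x)\cap V_j|\ge dm\,.
\end{equation}
Random sets will do, by Chernoff's inequality for the hypergeometric distribution. Put $M_j=V_j\sm B_j$.

\smallskip\noindent\textbf{Proposing a vertex.}
We build a partial embedding $\psi$ of $H-I$, parts of which may be erased again. Let $v\in V(H)$, embedded or
not, and let $X\subseteq V_{\phi(v)}$. At a given moment we call $v$ \emph{$X$-poor} if some set $Y$ of embedded
$\Gamma$-neighbours of $v$ violates
\begin{equation}\label{eq:rich}
 |X\cap N(\psi(Y))|\ge d^{|Y|}|X|\,.
\end{equation}
Let $u$ be an unembedded $\Gamma$-neighbour of $v$. A vertex $y\in V_{\phi(u)}$ is \emph{$X$-harmful for $v$} if
some set $Y$ of embedded $\Gamma$-neighbours of $v$ satisfies~\eqref{eq:rich}, while $Y\cup\{u\}$ would violate it
after setting $\psi(u)=y$. If $|X|\ge\tau m$, then by~\ref{G3} at most $2^\Delta\delta m$ vertices are $X$-harmful
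for $v$. A vertex can become $X$-poor only through a harmful choice. Indeed, consider a minimal violating set $Y$
and its most recently embedded member.

A vertex of $G$ is \emph{used} once it has been chosen as an image, even if this choice is erased later. A
\emph{candidate} for an unembedded vertex $u$ is an unused vertex of $V_{\phi(u)}$ that is adjacent in $G$ to the
images of all embedded $\Gamma$-neighbours of $u$ and is not $B_{\phi(v)}$-harmful for any $\Gamma$-neighbour $v$ of
$u$. To \emph{propose} $u$ means to choose $\psi(u)$ uniformly at random among
\begin{itemize}
\item the candidates in $M_{\phi(u)}$, if $u$ is not special and there are at least $\kappa m$ of them;
\item the candidates in $B_{\phi(u)}$, otherwise.
\end{itemize}
It follows that no vertex $v$ is ever $B_{\phi(v)}$-poor. Hence, as long as at most $\kappa m+k$ vertices of each
buffer are used, the number of candidates for $u$ in $B_{\phi(u)}$ is at least
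\begin{equation}\label{eq:cand}
 d^\Delta\rho m-\kappa m-k-\Delta2^\Delta\delta m\ge\kappa m\,.
\end{equation}

\smallskip\noindent\textbf{The algorithm.}
Choose a root vertex in each component of $F'$. A \emph{block} of $F'$ is a bridge or a maximal $2$-connected
subgraph, and its \emph{top} is its vertex closest to the root. We define a rooted forest $\mathcal T$ whose nodes
partition $V(H)\sm I$. Each root vertex forms a root node. Each block without its top forms a node, whose parent
is the node that contains the top. Every node has at most $k$ vertices and at most $D=k\Delta$ children.

We run the backtracking procedure on $\mathcal T$. An attempt for a root node proposes its vertex and fails with
probability $\theta$, by an independent coin. Now consider an attempt for the node of a block $K$, and let $x$ be
the image of its top. Let $\nu$ be the distribution obtained by proposing the vertices of the node one after
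another. By~\eqref{eq:cand}, the triple $(K,x,\nu)$ is a $(k,\lambda,\kappa/(2T))$-request. We submit it to the
procedure of Proposition~\ref{prop:sample}. The tuple in the answer gives the proposed images, and the verdict
decides whether the attempt succeeds. The images chosen in an attempt are erased when it fails or ceases to be
current. No vertex of $G$ is used twice, so each $x$ occurs in at most $2\Delta$ requests.

A proposal is \emph{repeated} if its vertex has been proposed before. Before each attempt we \emph{halt} if
more than $\delta m/2$ repeated proposals have been made or more than $\kappa m$ vertices of some buffer are used.
Thus~\eqref{eq:cand} always applies, and there are never more than $\delta m$ repeated proposals. We reveal the
coordinates of each tuple one at a time and before the verdict. Then, conditionally on the past, every proposal is
uniform on the set specified above, which has size at least $\kappa m$.

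Each attempt fails with conditional probability exactly $\theta$. If we halt, we complete the run of the
backtracking procedure with independent coins. Then Proposition~\ref{prop:back} applies, and a.a.s.
\begin{equation}\label{eq:waste}
 \text{at most $9kD\theta n\le\delta m/2$ proposals belong to attempts that are not final.}
\end{equation}
In particular, a.a.s.\ we do not halt because of repeated proposals.

\smallskip\noindent\textbf{Few vertices become poor.}

\begin{claim}\label{clm:poor}
Fix $S\subseteq V(H)$ with $|S|\le2m$, and for every $v\in S$ fix a set $X_v\subseteq V_{\phi(v)}$ with
$|X_v|\ge\tau m$. With probability at least $1-4^{-m}$, fewer than $\tau m$ vertices $v\in S$ are ever $X_v$-poor.
\end{claim}

\begin{proof}
There are at most $2\Delta m+\delta m\le3\Delta m$ proposals of vertices with a $\Gamma$-neighbour in $S$. Each of
them is $X_v$-harmful for some $v\in S$ with conditional probability at most $\Delta2^\Delta\delta/\kappa$, and each
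affects at most $\Delta$ vertices of $S$. So the failure probability is at most
\[
 2^{3\Delta m}\bigl(\Delta2^\Delta\delta/\kappa\bigr)^{\tau m/\Delta}\le4^{-m}\,.\qedhere
\]
\end{proof}

We apply the claim with $S=\phi^{-1}(i)$ and $X_v=X$, and take the union bound over at most $t2^m$ pairs $(i,X)$.
This shows that a.a.s.\ the following holds.
\begin{enumerate}[label=(P)]
\item\label{P} For all $i$ and all $X\subseteq V_i$ with $|X|\ge\tau m$, fewer than $\tau m$ vertices of
$\phi^{-1}(i)$ are ever $X$-poor.
\end{enumerate}

Property~\ref{P} implies that we do not halt because of a buffer. To see this, fix $i$ and a moment of the
algorithm, and let $X$ be the set of unused vertices of $M_i$. By~\ref{G2}, \ref{H1}, and~\eqref{eq:room}, at most
$|W_i|-|I_i|+\delta m\le(1+2\delta-3\rho)m$ vertices of $V_i$ are used. Hence $|X|\ge\rho m$. Suppose that a
non-special vertex $u$ was proposed in $B_i$ earlier. At that time the images of its embedded $\Gamma$-neighbours
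had fewer than
\[
 \kappa m+\Delta2^\Delta\delta m<d^\Delta|X|
\]
common neighbours in $X$, so $u$ was $X$-poor. Therefore at most $\tau m+q\Delta\omega m+\delta m<\kappa m$ vertices
of $B_i$ are used.

Consequently, a.a.s.\ the algorithm ends with an injection $\psi\colon V(H)\sm I\to V(G)$ that maps the edges of
$\Gamma-I$ into $G$. By Proposition~\ref{prop:sample}, a.a.s.\ it maps the edges of $F'$ into $G(n,p)$.

\smallskip\noindent\textbf{The last vertices.}
Let $L_i$ be the set of vertices of $W_i$ outside the image of $\psi$. By~\ref{H1} we have $|L_i|=|I_i|$. Call
$u\in I_i$ and $x\in W_i$ \emph{compatible} if $x$ is adjacent in $G$ to the images of all $H$-neighbours of $u$.
Since $I$ is independent in $H$, it remains to find a perfect matching of compatible pairs between $I_i$ and $L_i$
for every $i$. We check that a.a.s.\ the following statements hold for all $i$.
\begin{enumerate}[label=(\alph*)]
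\item\label{a} Every $u\in I_i$ is compatible with at least $2\tau m$ vertices of $L_i$.
\item\label{b} Between any $I'\subseteq I_i$ and $L'\subseteq L_i$, both of size at least $2\tau m$, there is a
compatible pair.
\item\label{c} Every $x\in W_i$ is compatible with at least $2\tau m$ vertices of $I_i$.
\end{enumerate}

All edges of $H$ at a vertex $u\in I_i$ belong to $\Gamma$, and $u$ is not $B_i$-poor. So $u$ is compatible with at
least $d^\Delta\rho m-\kappa m\ge2\tau m$ unused vertices of $B_i$, which proves~\ref{a}. For~\ref{b} note that
$X=L'\cap V_i$ has size at least $\tau m$ by~\ref{G2}. By~\ref{P} some $u\in I'$ is not $X$-poor, and this $u$ is
compatible with a vertex of $X$.

For~\ref{c} fix $x\in W_i$. Let $I_x$ be the union of the sets $I^*(Q,i)$ over the cliques $Q$ given by~\ref{G4},
so that $c\omega m/2\le|I_x|\le\omega m$. Let $S$ be the set of $H$-neighbours of vertices in $I_x$. For $v\in S$
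put $X_v=N_G(x)\cap B_{\phi(v)}$. Then $|X_v|\ge d\rho m/2$ by~\eqref{eq:buffer} and~\ref{H3}. By
Claim~\ref{clm:poor}, with probability at least $1-4^{-m}$ fewer than $\tau m$ vertices $v\in S$ are ever
$X_v$-poor.

Every $v\in S$ is special and is therefore proposed in its buffer. Suppose that $v$ is not $X_v$-poor when it is
proposed for the first time. Then the number of its candidates in $X_v$ is at least
\[
 d^{\Delta+1}\rho m/2-\kappa m-k-\Delta2^\Delta\delta m\ge\kappa m\,,
\]
so it is sent into $N_G(x)$ with conditional probability at least $\kappa$. Using fresh randomness at each first
proposal, we can thus define independent Bernoulli variables $Z_v$, $v\in S$, of mean $\kappa$ with the following
property. If $Z_v=1$, then $v$ is $X_v$-poor at its first proposal, or this proposal lies in $N_G(x)$, or the
algorithm halts before $v$ is proposed.

By~\ref{H3} the vertices of $I_x$ have disjoint neighbourhoods. So Chernoff's inequality shows that, with
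probability $1-e^{-\Omega(n)}$, at least $\kappa^\Delta|I_x|/2$ vertices $u\in I_x$ have $Z_v=1$ for all
$v\in N_H(u)$. Discard those $u$ with a neighbour $v$ that is ever $X_v$-poor or whose first proposal does not
belong to a final attempt. By~\eqref{eq:waste} at least
\[
 \kappa^\Delta c\omega m/4-\tau m-\delta m\ge2\tau m
\]
vertices remain, and they are compatible with $x$. The union bound over $x$ gives~\ref{c}.

Now Hall's condition holds for every nonempty set $I'\subseteq I_i$. If $|I'|\le2\tau m$, it follows
from~\ref{a}. If $|I'|>|I_i|-2\tau m$, it follows from~\ref{c}. In the remaining case~\ref{b} shows that fewer than
$2\tau m$ vertices of $L_i$ have no partner in $I'$. This proves~\ref{emb1}.

\smallskip\noindent\textbf{The spread embedding.}
For~\ref{emb2} we propose the vertices of $H-I$ once each, in a fixed order, and erase nothing. We keep the
halting rule for the buffers. The analysis above applies unchanged, since no proposal is repeated. Thus a.a.s.\ we
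obtain a bijection $\psi$ that maps $\Gamma$ into $G$. Every vertex outside $I$ is chosen uniformly from at least
$\kappa m$ possibilities. After conditioning on success, any $r\ge1$ such vertices therefore take prescribed values
with probability at most $2(\kappa m)^{-r}\le(C/n)^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADRRS} S. Antoniuk, A. Dudek, Chr. Reiher, A. Ruci\'nski, and M. Schacht,
\emph{High powers of Hamiltonian cycles in randomly augmented graphs}, J. Graph Theory \textbf{98} (2021).

\bibitem{ADR1} S. Antoniuk, A. Dudek, and A. Ruci\'nski,
\emph{Powers of Hamiltonian cycles in randomly augmented Dirac graphs -- the complete collection},
arXiv:2204.10738.

\bibitem{ADR2} S. Antoniuk, A. Dudek, and A. Ruci\'nski,
\emph{Powers of Hamiltonian cycles in randomly augmented P\'osa--Seymour graphs}, arXiv:2512.23886.

\bibitem{AKRT} S. Antoniuk, N. Kam\v cev, Chr. Reiher, and T. P. Tukara,
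\emph{The complete picture for clique factors in randomly perturbed graphs}, arXiv:2603.22081.

\bibitem{BTW} J. Balogh, A. Treglown, and A. Zs. Wagner,
\emph{Tilings in randomly perturbed dense graphs}, Combin. Probab. Comput. \textbf{28} (2019).

\bibitem{Bla} D. Blackwell,
\emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956).

\bibitem{BFM} T. Bohman, A. Frieze, and R. Martin,
\emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003).

\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk, and Y. Person,
\emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020).

\bibitem{BPSS} J. B\"ottcher, O. Parczyk, A. Sgueglia, and J. Skokan,
\emph{The square of a Hamilton cycle in randomly perturbed graphs}, Random Structures Algorithms \textbf{65} (2024).

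\bibitem{BPTW} J. B\"ottcher, K. P. Pruessmann, A. Taraz, and A. W\"urfl,
\emph{Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs},
European J. Combin. \textbf{31} (2010).

\bibitem{BST} J. B\"ottcher, M. Schacht, and A. Taraz,
\emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. \textbf{343} (2009).

\bibitem{CKW} G. Chartrand, H. V. Kronk, and C. E. Wall,
\emph{The point-arboricity of a graph}, Israel J. Math. \textbf{6} (1968).

\bibitem{DRRS} A. Dudek, Chr. Reiher, A. Ruci\'nski, and M. Schacht,
\emph{Powers of Hamiltonian cycles in randomly augmented graphs}, Random Structures Algorithms \textbf{56} (2020).

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park,
\emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021).

\bibitem{HMT} J. Han, P. Morris, and A. Treglown,
\emph{Tilings in randomly perturbed graphs: bridging the gap between Hajnal--Szemer\'edi and Johansson--Kahn--Vu},
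Random Structures Algorithms \textbf{58} (2021).

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\bibitem{KMP} T. Kelly, A. M\"uyesser, and A. Pokrovskiy,
\emph{Optimal spread for spanning subgraphs of Dirac hypergraphs}, J. Combin. Theory Ser. B \textbf{169} (2024).

\bibitem{Kom} J. Koml\'os, \emph{Tiling Tur\'an theorems}, Combinatorica \textbf{20} (2000).

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy, and E. Szemer\'edi,
\emph{An algorithmic version of the blow-up lemma}, Random Structures Algorithms \textbf{12} (1998).

\bibitem{KS} J. Koml\'os and M. Simonovits,
\emph{Szemer\'edi's regularity lemma and its applications in graph theory},
in: Combinatorics, Paul Erd\H os is eighty, Vol. 2, Budapest, 1996.

\bibitem{KKS} M. Krivelevich, M. Kwan, and B. Sudakov,
\emph{Bounded-degree spanning trees in randomly perturbed graphs}, SIAM J. Discrete Math. \textbf{31} (2017).

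\bibitem{MT} R. A. Moser and G. Tardos,
\emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010).

\bibitem{NP} R. Nenadov and H. T. Pham,
\emph{Spread blow-up lemma with an application to perturbed random graphs}, arXiv:2410.06132.

\bibitem{NT} R. Nenadov and M. Truji\'c,
\emph{Sprinkling a few random edges doubles the power}, SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem{PSSS} H. T. Pham, A. Sah, M. Sawhney, and M. Simkin,
\emph{A toolkit for robust thresholds}, arXiv:2210.03064.

\end{thebibliography}

\end{document}
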